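\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\WP}{\mathsf{W[P]}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\eps}{\varepsilon}

\title{Inapproximability of the Self-Directed and Best-Order Mistake Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

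\begin{document}
\maketitle

\begin{abstract}
A self-directed learner chooses the order in which it classifies points, and pays only for its mistakes. For a concept class $\cC$ given as a binary matrix with $n$ entries, the optimal number of mistakes is computable in time $n^{O(\log n)}$. Ben-David and Eiron asked in 1998 whether polynomial time suffices.

We give a negative answer with an optimal gap. Assuming a randomized form of $\FPT\neq\W[1]$, no polynomial-time algorithm separates classes learnable with a bounded number of mistakes from classes that require $(1-\eps)\log|\cC|$. Hence no efficient learner improves on the guarantee of the Halving algorithm by a constant factor, even on the simplest classes. When the order must be fixed in advance, the same gap is $\NP$-hard. We also prove matching lower bounds on the running time. For classes described by circuits, the problem is $\EXP$-complete, and so unconditionally intractable, even to approximate.
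\end{abstract}

\section{Introduction}

The order in which examples arrive can decide how hard they are to learn from. Thresholds on a line force logarithmically many mistakes when an adversary orders the points, but only one when the learner scans from left to right. The \emph{self-directed mistake bound} $\SD(\cC)$ is the number of mistakes needed to learn a class $\cC$ when the learner picks each point after seeing the earlier labels~\cite{GRS93,GS94}. The \emph{best-order mistake bound} $\BO(\cC)$ is the number needed when it must pick the whole order at the start~\cite{BKM97}. We have
\[\SD(\cC)\le\BO(\cC)\le\log|\cC|,\]
because the Halving algorithm, which predicts by a majority vote of the consistent concepts, makes at most $\log|\cC|$ mistakes in any order.

Can a good order be found efficiently? Suppose that $\cC$ is handed to us as a binary matrix with $n$ entries. Then $\SD(\cC)$ is computable in time $n^{O(\log n)}$, and Ben-David and Eiron~\cite{BE98} asked whether it is computable in polynomial time. Manurangsi and Rubinstein~\cite{MR17} restated the question after proving that the VC and Littlestone dimensions are hard to approximate, and Manurangsi~\cite{Man23b} recorded it as still open.

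We settle the question under a standard assumption, and show that even the weakest approximation is out of reach. The assumption, Hypothesis~W, says that no single polynomial bounds the randomized time needed for $k$-Clique for all $k$. It is a randomized form of $\FPT\ne\W[1]$ (see Section~\ref{sec:prelim}).

\begin{theorem}[Hardness of Approximating the Self-Directed Bound]\label{thm:sd}
Assume Hypothesis~W, and fix $\eps>0$.
\begin{enumerate}
\item For every $a$ there is a constant $d$ such that no $O(n^a)$-time algorithm distinguishes $\SD(\cC)\le d$ from $\SD(\cC)\ge(1-\eps)\log|\cC|$.
\item No polynomial-time algorithm approximates $\SD$ within a factor $o(\log n)$.
\item For every polynomial-time self-directed learner there is a constant $d$ such that, on arbitrarily large classes with $\SD(\cC)\le d$, the learner makes at least $(1-\eps)\log|\cC|$ mistakes.
\end{enumerate}
\end{theorem}

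For a fixed order, $\mathsf{P}\neq\NP$ is enough, and the constant no longer depends on the running time.

\begin{theorem}[Hardness of Approximating the Best-Order Bound]\label{thm:bo}
For every integer $L\ge1$, it is $\NP$-hard to distinguish $\BO(\cC)\le 2L+2$ from $\BO(\cC)\ge\frac{L}{L+3}\log|\cC|$. Moreover, for some $\gamma>0$ it is $\NP$-hard to approximate $\BO$ within a factor $\gamma\log n$.
\end{theorem}

Next, the quasi-polynomial algorithm for $\SD$ is essentially optimal.

\begin{theorem}[Running Time]\label{thm:time}
\leavevmode
\begin{enumerate}
\item Deciding $\SD(\cC)\le d$ is $\WP$-hard with parameter $d$. It is also hard, under polynomial-time reductions, for polynomial time with $O(\log^2 n)$ nondeterministic bits. An $n^{o(\log n)}$-time algorithm for it would decide the satisfiability of circuits with $m$ inputs and size $2^{\sqrt m}$ in time $2^{o(m)}$.
\item Assuming the Satisfiability Hypothesis, for all constants $\alpha\ge 1$ and $\eps>0$, no algorithm approximates $\SD$ within a factor $\alpha$ in time $n^{\log^{1-\eps}n}$.
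\end{enumerate}
\end{theorem}

Finally, consider the implicit model, where the input is a circuit of size $N$ that returns the entries of the matrix. Here $\SD(\cC)\le N$, and we need no assumption at all.

\begin{theorem}[Hardness in the Implicit Model]\label{thm:exp}
In the implicit model, deciding $\SD(\cC)\le d$ is $\EXP$-complete. For every $\eps>0$, it is $\EXP$-hard to distinguish $\SD(\cC)\le1$ from $\SD(\cC)\ge N^{1-\eps}$. In particular, no polynomial-time algorithm does so.
\end{theorem}

\subsection{Discussion}

It was observed in~\cite{MR17} that the hardness of a dimension need not make learning itself hard. In our setting it does. A self-directed learner can be run on each of the $|\cC|$ targets, so an efficient learner yields an efficient estimate of the mistake bound.

The result contrasts with ordinary online learning. There, a class of Littlestone dimension $d$ can be learned efficiently with $2^{O(d)}$ mistakes~\cite{KS24}. Theorem~\ref{thm:sd} says that no function of $\SD(\cC)$ bounds the mistakes of an efficient self-directed learner. In the worst case, such a learner might as well take the points in an arbitrary order.

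Some assumption from parameterized complexity is necessary for Theorem~\ref{thm:sd}. If $\FPT=\WP$, then an efficient learner comes within a factor $o(\log n)$ of optimal (Appendix~\ref{app:converse}). None of our results uses the Exponential Time Hypothesis (ETH), which has recently been reported false; see~\cite{MIT26}. The new algorithms are for formulas of bounded clause width. To our knowledge they do not affect the assumptions used here.

\subsection{Techniques}

\paragraph{Making guesses costly.}
We reduce from Set Cover. The obstacle is that a self-directed learner can try any number of unlikely guesses for the price of one mistake. We therefore give each concept a \emph{pad} with one bit per set, and arrange that using a set forces the learner to predict that bit. Any $t$ pad bits are unconstrained, yet there are only about $2^t$ pads. The adversary thus earns one mistake per bit of $\log|\cC|$, which gives the constant $1-\eps$.

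\paragraph{Self-directed learning.}
We then need Set Cover instances with a gap of $O(1)$ versus $t$ and only $2^{\eps t}$ elements. Guruswami and Ren~\cite{GR26} obtain this gap with $2^{O(t\log t)}$ elements. To remove the logarithm, we place the choices of a would-be cover in a sparse random graph. Every small subgraph of it can be peeled, so each vertex needs to be refuted only against a constant number of neighbors.

\paragraph{Best-order learning.}
A fixed order has to serve many Set Cover instances at once. If the instances share their pad bits, the order commits to a short list of labels for each vertex of a Label Cover instance. This commitment is the source of $\NP$-hardness.

\paragraph{Exact computation and the implicit model.}
Eliminating some concepts can make a new query safe, which in turn eliminates more concepts. Such chains cost no mistakes, and they can evaluate a circuit.

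\subsection{Related Work}

For explicit classes, computing the VC dimension is $\mathsf{LOGNP}$-complete~\cite{PY96}, and it reduces to computing the Littlestone dimension~\cite{FL98}. Both are hard to approximate within some constant under randomized ETH~\cite{MR17}. They are hard within $o(\log n)$ under randomized Gap-ETH or a strong planted clique hypothesis~\cite{Man23a}. The recursive teaching dimension is $\W[2]$-hard to compute exactly~\cite{Man23b}. In the implicit model, the VC dimension is $\Sigma_3^p$-complete~\cite{Sch99,MU02} and the Littlestone dimension is $\mathsf{PSPACE}$-complete~\cite{Sch00}, so unconditional hardness is not known for either.

Devulapalli and Hanneke~\cite{DH24} characterize $\SD$ combinatorially. The quantity $\SD(\cC)$ is also the minimum rank, in the sense of Ehrenfeucht and Haussler~\cite{EH89}, of a decision tree that identifies the concepts. We know of no earlier hardness result for $\SD$ or $\BO$.

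Several ingredients have precedents. Alekhnovich and Razborov~\cite{AR08} used universal sets to make the queries of a resolution proof costly, in a reduction from a $\WP$-hard circuit problem. Koch, Strassle and Tan~\cite{KST23} reduced gap Set Cover to learning decision trees. The filters of Section~\ref{sec:sd} are constant-size versions of the clique-free templates of~\cite{GR26}; Lin and Zheng~\cite{LZ26} independently obtained a similar gap for Set Cover. Our passage from Label Cover to set systems follows Lund and Yannakakis~\cite{LY94}.

\section{Preliminaries}\label{sec:prelim}

A concept class $\cC$ is a finite family of functions from a finite universe $\cU$ to $\{0,1\}$, and $n=|\cC|\cdot|\cU|$. Logarithms are in base two. Our constructions may list a concept twice. Deleting the repetitions preserves all of our bounds.

\begin{definition}[Mistake Bounds]
A \emph{self-directed learner} is a deterministic algorithm that knows $\cC$ but not the target $c\in\cC$. In each round it picks a new point $x\in\cU$, predicts $c(x)$, and is told $c(x)$. It continues until it has picked every point. $\SD(\cC)$ is the minimum, over all learners, of the maximum number of mistakes over all targets. $\BO(\cC)$ is the same minimum over learners that use one order for all targets.
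\end{definition}

For $\cH\subseteq\cC$, let $\cH[x\to b]=\{c\in\cH: c(x)=b\}$. The point $x$ \emph{splits} $\cH$ if both \emph{sides} $\cH[x\to0]$ and $\cH[x\to1]$ are nonempty. A point that does not split $\cH$ can be predicted for free. So $\SD(\cH)=0$ if no point splits $\cH$, and otherwise
\begin{equation}\label{eq:rec}
\SD(\cH)=\min_{x\text{ splits }\cH,\ b\in\{0,1\}}\ \max\bigl\{\SD(\cH[x\to b]),\ 1+\SD(\cH[x\to1-b])\bigr\}.
\end{equation}
The next two facts are immediate from the definition and from~\eqref{eq:rec}.

\begin{fact}\label{fact:mono}
If $\cH'\subseteq\cH$, then $\SD(\cH')\le\SD(\cH)$. If all concepts of $\cH$ agree with the labels revealed so far, then an adversary can force $\SD(\cH)$ further mistakes.
\end{fact}

\begin{fact}\label{fact:split}
Suppose that some point splits $\cH$, and that both sides of every such point have $\SD\ge d$. Then $\SD(\cH)\ge d+1$.
\end{fact}

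\subsection{Hypotheses and Label Cover}

\textbf{Hypothesis W.} For every $c$ there is a $k$ such that no bounded-error randomized algorithm decides in time $O(N^c)$ whether an $N$-vertex graph has a $k$-clique.

\textbf{Satisfiability Hypothesis}~\cite{SH90,MIT26}\textbf{.} For no $\eps>0$ can 3SAT instances with $m$ variables and clauses in total be decided in time $2^{O(m^{1-\eps})}$.

$\WP$ is the class of parameterized problems solvable in fixed-parameter time with $f(k)\log n$ nondeterministic bits. Satisfiability of size-$s$ circuits with $k\lceil\log s\rceil$ inputs is complete for it~\cite{FG06}.

\begin{definition}[Label Cover]
An instance $\cL$ has a bipartite graph $(A,B,E)$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling $\phi:A\cup B\to\Sigma$ satisfies $e=(a,b)$ if $\pi_e(\phi(a))=\phi(b)$. The value $\val(\cL)$ is the largest fraction of edges that one labeling satisfies.
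\end{definition}

\begin{theorem}[Dinur--Steurer {\cite[Theorem 6.4]{DS14}}]\label{thm:ds}
For every constant $\beta>0$, given an instance of size $N$ with $|\Sigma|\le N$, it is $\NP$-hard to distinguish $\val(\cL)=1$ from $\val(\cL)\le(\log N)^{-\beta}$.
\end{theorem}

\begin{theorem}[Moshkovitz--Raz~\cite{MR10}]\label{thm:mr}
For every constant $\nu>0$, 3SAT instances of size $m$ reduce in polynomial time to distinguishing $\val(\cL)=1$ from $\val(\cL)\le\nu$, where the graph is bi-regular, $|A|,|B|,|E|=m^{1+o(1)}$, and $|\Sigma|=O_\nu(1)$.
\end{theorem}

\subsection{A Useful Lemma}

A set $P\subseteq\{0,1\}^M$ is \emph{$t$-universal} if every assignment to at most $t$ coordinates extends to a member of $P$.

\begin{lemma}[Naor--Schulman--Srinivasan~\cite{NSS95}]\label{lem:nss}
For $t,M\ge2$, a $t$-universal set of size $2^{t+O(\log^2t)}\log M$ can be constructed deterministically in time $\poly(2^t,M)$.
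\end{lemma}

\section{From Set Cover to Mistake Bounds}\label{sec:gadget}

This section gives the reduction behind all of our inapproximability results for explicit classes. Its input consists of integers $t,M\ge 2$ and a nonempty family $F$ of set systems. A system $f\in F$ has a nonempty ground set $\Omega_f$, a set of indices $I_f\subseteq[M]$ with $|I_f|\ge t$, and a set $S_{f,j}\subseteq\Omega_f$ for each $j\in I_f$. We say that $J\subseteq[M]$ \emph{covers} $f$ if $\bigcup_{j\in J\cap I_f}S_{f,j}=\Omega_f$.

\begin{theorem}\label{thm:gadget}
In time polynomial in $2^t$, $M$ and the size of $F$, one can construct a class $\cC$ over a universe $\cU$ with the following properties.
\begin{itemize}
\item (Size) $|\cC|\le2^{t+O(\log^2t)}\log M\cdot\sum_f|\Omega_f|$ and $|\cU|\le3M|\cC|$.
\item (Completeness) If some $J$ covers every $f$ and has $|J\cap I_f|\le d$ for every $f$, then $\BO(\cC)\le d+2$.
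\item (Soundness for $\SD$) If some $f$ is not covered by any $t$ indices, then $\SD(\cC)\ge t$.
\item (Soundness for $\BO$) If for every ordering of $[M]$ some $f$ is not covered by the first $t$ indices of $I_f$, then $\BO(\cC)\ge t$.
\end{itemize}
\end{theorem}

\subsection{A Candidate Reduction (and Why It Fails)}

Take a single system. A natural attempt has one concept for each element $\omega$, and one point for each index $j$, labeled $1$ when $\omega\in S_j$. We could hope that the learner pays for each set it uses. It does not. It can go through all the sets predicting $0$, and its first mistake reveals a set that contains $\omega$. The number of sets tried plays no role.

We need every new index to cost a mistake. We also need an index, once paid for, to let the learner dispose of all the elements it covers at no further cost. The pads below achieve both.

\subsection{The Final Reduction}

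\begin{framed}
Let $P\subseteq\{0,1\}^M$ be the $t$-universal set of Lemma~\ref{lem:nss}. Its members are called \emph{pads}.
\begin{itemize}
\item The concepts are the triples $c=(f,\omega,p)$ with $f\in F$, $\omega\in\Omega_f$ and $p\in P$.
\item There is a \emph{marker} $x_f$ for each $f\in F$ and a \emph{probe} $z_j$ for each $j\in[M]$. There is also a \emph{test} $y_{j,c}$ for each concept $c=(f,\omega,p)$ and each $j\in I_f$ with $\omega\in S_{f,j}$. The points $z_j$ and $y_{j,c}$ have \emph{index} $j$.
\item A concept $c'=(f',\omega',p')$ labels $x_f$ with $1$ iff $f'=f$. It labels every point whose index is outside $I_{f'}$ with $0$. For $j\in I_{f'}$ and $c=(f,\omega,p)$,
\[c'(z_j)=p'_j,\qquad\qquad c'(y_{j,c})=1\iff p'_j\ne p_j\ \text{ or }\ c'=c.\]
\end{itemize}
\end{framed}

\textbf{Output Size.} We have $|\cC|=|P|\sum_f|\Omega_f|$ and $|\cU|\le|F|+M+M|\cC|$.

\textbf{Completeness.} Order the points as follows: the markers, the probes with index in $J$, the tests with index in $J$, and then the rest. Let $c^*=(f^*,\omega^*,p^*)$ be the target.

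The learner predicts $0$ on the markers. It makes one mistake and learns $f^*$. It then predicts $0$ on the probes. It makes at most $d$ mistakes and learns $p^*_j$ for every $j\in J\cap I_{f^*}$.

On a test $y_{j,c}$ with $c=(f,\omega,p)$, it predicts $1$ iff $j\in I_{f^*}$ and $p^*_j\ne p_j$. This prediction is wrong exactly when $c=c^*$. Since $J$ covers $f^*$, some test $y_{j,c^*}$ has $j\in J$. So the next mistake occurs in this stage and identifies the target. The total is at most $d+2$.

\subsection{Soundness}

We prove both soundness claims together. Fix a learner. For $\SD$, let $f$ be the system in the hypothesis. For $\BO$, order $[M]$ by first appearance in the learner's order of points, and let $f$ be the system given for this ordering. In either case, the first $t$ distinct indices of $I_f$ that the learner touches do not cover $f$.

The adversary keeps the set $J\subseteq I_f$ of indices touched so far, and an assignment $\tau:J\to\{0,1\}$. It maintains that all its answers agree with every concept in
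\[\cH=\Bigl\{(f,\omega,p):\ p\text{ extends }\tau,\ \ \omega\notin\textstyle\bigcup_{j\in J}S_{f,j}\Bigr\}.\]
Markers, and points with index outside $I_f$, are constant on $\cH$. So is any point with index $j\in J$. Indeed, the probe $z_j$ has label $\tau_j$. For a test $y_{j,c}$ we have $c\notin\cH$, because $c$ either belongs to another system or has its element in $S_{f,j}$. The label of the test is therefore $1$ iff $\tau_j$ differs from the $j$-th pad bit of $c$. On all these points the adversary gives the constant label.

Suppose that the learner picks a point with index $j\in I_f\setminus J$. The adversary adds $j$ to $J$. As we just saw, the point is then constant on the new $\cH$, and the two choices of $\tau_j$ give opposite labels. The adversary takes the choice that contradicts the prediction. The set $\cH$ only shrinks, so earlier answers remain correct.

Every probe is eventually picked, so $|J|$ reaches $t$. At that moment the learner has made $t$ mistakes. The set $\cH$ is still nonempty, since $P$ is $t$-universal and $J$ does not cover $f$. Any member of $\cH$ serves as the target. This proves Theorem~\ref{thm:gadget}.\qed

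\section{Inapproximability of the Self-Directed Mistake Bound}\label{sec:sd}

The main reduction of this section is the following.

\begin{theorem}\label{thm:sd-red}
There is an absolute constant $c_0$ with the following property. For every $k\ge3$ and $\eps\in(0,1)$, there are a constant $d$ and a randomized reduction from $N$-vertex graphs $G$ to classes $\cC$ such that, for large $N$ and some integer $t\ge\log N$:
\begin{itemize}
\item (Size) The reduction runs in time $N^{c_0}$, and $t\ge(1-\eps)\log|\cC|$.
\item (Completeness) If $G$ has a $k$-clique, then $\SD(\cC)\le\BO(\cC)\le d$ with probability $1-o(1)$.
\item (Soundness) If $G$ has no $k$-clique, then $\SD(\cC)\ge t$ with probability $1-o(1)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
An algorithm as in item~1 that works for every $d$, composed with the reduction, decides $k$-Clique for every $k$ with an exponent independent of $k$. This contradicts Hypothesis~W. For item~2, an $o(\log n)$-approximation returns $d\cdot o(\log N)<t$ in the completeness case, and at least $t$ in the soundness case.

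For item~3, suppose that for every $d$ the learner makes fewer than $(1-\eps)\log|\cC|$ mistakes on all large classes with $\SD(\cC)\le d$. Our classes have at least $2^t\ge N$ distinct concepts, as the probes show. Run the learner on every target. Its worst run has fewer than $t$ mistakes in the completeness case, and at least $t$ in the soundness case.
\end{proof}

\subsection{Why Known Set Cover Reductions Fall Short}

In the reduction of~\cite{GR26}, the sets are the edges of $G$. An element certifies that some $t$ edges contain no $k$-clique, by hashing them into a clique-free graph on $2t$ vertices. Writing down that graph takes about $t\log t$ bits. Together with Theorem~\ref{thm:gadget}, this already gives a gap of $O(1)$ versus $\Omega(\log n/\log\log n)$, deterministically and under $\FPT\ne\W[1]$. To reach $\log|\cC|$, however, we need certificates of $O_k(t)$ bits. We will use many certificates of constant size in place of one large certificate.

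\subsection{The Final Reduction}

Put $\kappa=\binom k2$, $q=\binom\kappa2$, $D=6q$, $h=8D+2$ and $c_k=4h^2+2$. These depend only on $k$.

A \emph{filter} is a set of edges of $G$ of the form
\[Z=\{vw\in E(G):\chi(v)\chi(w)\in E(Q)\},\]
where $\chi:V(G)\to[h]$ and $Q$ is a simple graph on $[h]$ with no $k$-clique. A \emph{random filter} has $\chi$ and $Q$ uniform and independent.

\begin{lemma}\label{lem:filter}
No filter contains all the edges of a $k$-clique. If $G$ has no $k$-clique, then any set of at most $4D+1$ edges lies in a random filter with probability at least $2^{-2h^2}$.
\end{lemma}

\begin{proof}
Since $Q$ has no loops, $\chi$ would map a $k$-clique inside $Z$ to a $k$-clique of $Q$. For the second claim, fix an injection of the at most $h$ endpoints into $[h]$. The image of the given edges has no $k$-clique. The map $\chi$ extends this injection with probability at least $h^{-h}$, and $Q$ equals the image with probability at least $2^{-h^2}$.
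\end{proof}

For an integer $1\le u\le\lceil\log N\rceil$, we build a set system as follows.

\begin{framed}
\begin{itemize}
\item Let $\Gamma$ be a random graph on $[N^2]\times E(G)$. For each $r\in[N^2]$ and each pair of distinct $e,e'\in E(G)$, join $(r,e)$ to $(r,e')$ independently with probability $N^{-1/q}$. For $x=(r,e)$, write $\bar x=e$.
\item Sample $8u\lceil\log N\rceil2^{c_ku}$ independent elements. An element $\omega$ consists of a uniformly random linear order $\prec$ on $V(\Gamma)$ and an independent random filter $Z_x$ for each $x\in V(\Gamma)$.
\item There is a set $S_{xy}$ for each edge $xy$ of $\Gamma$. Given $\omega$, name the endpoints so that $x\prec y$. Then $\omega\in S_{xy}$ unless both $\bar x$ and $\bar y$ lie in $Z_x$.
\item Add empty sets until there are exactly $N^6$ sets.
\end{itemize}
\end{framed}

\begin{lemma}\label{lem:cover}
With probability $1-o(1)$, the following holds. If $G$ has a $k$-clique, then $q$ sets cover all the elements. If it has none, then no $u$ sets do.
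\end{lemma}

\textbf{Completeness.} Let $W$ be the set of $\kappa$ edges of a $k$-clique. For each $r$ independently, $\{r\}\times W$ is a clique of $\Gamma$ with probability $1/N$. So some $r$ has this property, except with probability $e^{-N}$. Choose the $q$ sets given by the edges of this clique of $\Gamma$.

Consider any element $\omega$, and let $x$ be the first vertex of $\{r\}\times W$ in its order. By Lemma~\ref{lem:filter}, some $e\in W$ is outside $Z_x$. If $e\ne\bar x$, the edge from $x$ to $(r,e)$ covers $\omega$. If $e=\bar x$, every chosen edge at $x$ covers $\omega$.

\subsection{Soundness}

Assume that $G$ has no $k$-clique. We first show that $\Gamma$ is locally sparse. We then show that, as a result, any $u$ sets miss a random element with probability $2^{-O_k(u)}$.

\subsubsection{Part I: Small Subgraphs Are Sparse}

\begin{lemma}\label{lem:sparse}
With probability $1-o(1)$, every nonempty set of $v\le2u$ vertices of $\Gamma$ spans fewer than $Dv$ edges.
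\end{lemma}

\begin{proof}
The graph $\Gamma$ has at most $N^4$ vertices. For a given $v$, the failure probability is at most
\[N^{4v}\binom{v^2}{Dv}N^{-Dv/q}\le\bigl(v^D/N^2\bigr)^v.\]
Since $v=O(\log N)$, the sum over $v$ is $o(1)$.
\end{proof}

\subsubsection{Part II: Few Sets Miss Many Elements}

\begin{lemma}\label{lem:miss}
Fix $\Gamma$ as in Lemma~\ref{lem:sparse}, and fix at most $u$ of its edges. A random element lies in none of the corresponding sets with probability at least $2^{-c_ku}$.
\end{lemma}

\begin{proof}
Let $X$ be the set of endpoints, so $|X|\le2u$. For every nonempty $Y\subseteq X$, the graph $\Gamma[Y]$ has average degree below $2D$. Hence at least half of its vertices have degree at most $4D$.

Reveal the order on $X$ from first to last. Each next vertex is uniform among those that remain. So, with conditional probability at least $1/2$, it has at most $4D$ later neighbors in $X$. With probability at least $2^{-2u}$ this holds for every vertex of $X$.

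Condition on such an order. By Lemma~\ref{lem:filter}, with probability at least $2^{-2h^2}$ the filter $Z_x$ contains $\bar x$ and also $\bar y$ for all later neighbors $y\in X$ of $x$. These events are independent over $x\in X$. If they all occur, none of the given sets contains the element. The total probability is at least $2^{-2u-4h^2u}=2^{-c_ku}$.
\end{proof}

\subsubsection{Putting Things Together}

By Lemma~\ref{lem:miss}, a fixed choice of $u$ sets covers all sampled elements with probability at most $e^{-8u\log N}\le N^{-8u}$. There are at most $N^{6u}$ choices. A union bound completes the proof of Lemma~\ref{lem:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:sd-red}]
Let $L=\lceil3c_k/\eps\rceil$, $u=\lceil(\log N)/L\rceil$ and $t=Lu$, so that $\log N\le t\le\log N+L$. Build the system above once. Form a single system $f$ from $L$ copies of it, with disjoint elements and disjoint indices, and apply Theorem~\ref{thm:gadget} with $F=\{f\}$.

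If $G$ has a $k$-clique, then $Lq$ sets cover $f$, so $\BO(\cC)\le d:=Lq+2$. Suppose that it has none. Any $t$ indices include at most $u$ from some copy, so they do not cover $f$. Hence $\SD(\cC)\ge t$.

Finally, $M=LN^6$ and $|\Omega_f|=2^{c_ku+o(t)}$. Therefore
\[\log|\cC|\le t+c_ku+o(t)\le(1+\eps/3+o(1))\,t,\]
and so $t\ge(1-\eps)\log|\cC|$ for large $N$. Since $2^{c_ku}\le2^t=O_{k,\eps}(N)$, the running time is polynomial in $N$ with an absolute exponent.
\end{proof}

\subsection{The Running Time of Constant-Factor Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:time}, item 2]
We may take $\alpha$ to be an integer and $\eps<1$. Apply Theorem~\ref{thm:mr} with $\nu=(50\alpha)^{-2}$. Put $K=\lceil\sqrt m\rceil$ and $t=5\alpha K$. Divide each of $A$ and $B$ into $K$ groups of nearly equal size. By bi-regularity, each group touches at most a $2/K$ fraction of the edges.

We define one system. Its indices are the pairs consisting of a group and a labeling of that group. Its elements are the pairs $(e,\theta)$ with $e=(a,b)\in E$ and $\theta\in\{0,1\}^\Sigma$. An index that gives $a$ the label $\sigma$ covers $(e,\theta)$ iff $\theta_{\pi_e(\sigma)}=1$. An index that gives $b$ the label $\sigma$ covers it iff $\theta_\sigma=0$. No other index covers it. A labeling that satisfies every edge gives a cover of size $2K$.

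Now suppose that $t$ indices form a cover. They give each vertex a list of labels. For every edge $e=(a,b)$, the image under $\pi_e$ of the list of $a$ meets the list of $b$. Otherwise, a $\theta$ that is $0$ on this image and $1$ on the list of $b$ would be uncovered. Fewer than $K/8$ groups have more than $40\alpha$ chosen indices, and those groups touch at most a quarter of the edges. Picking a random label from each list shows that $\val(\cL)\ge\frac34(40\alpha)^{-2}>\nu$.

Theorem~\ref{thm:gadget} thus gives a gap of $2K+2$ versus $t>\alpha(2K+2)$, with $n\le 2^{m^{1/2+o(1)}}$. An $\alpha$-approximation in time $n^{\log^{1-\eps}n}$ would decide 3SAT in time $2^{m^{1-\eps/2+o(1)}}$.
\end{proof}

\section{Inapproximability of the Best-Order Mistake Bound}\label{sec:bo}

We now prove Theorem~\ref{thm:bo}. We use one set system for each edge of a Label Cover instance, and systems share indices whenever their edges share a vertex.

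\subsection{The Reduction}

Take $\cL$ from Theorem~\ref{thm:ds} with $\beta=3$, and let $N$ be large. We may assume that $|\Sigma|=N$. To arrange this, add labels that every $\pi_e$ treats like some fixed old label; the value does not change.

\begin{framed}
Put $u=\lceil\log N\rceil$ and $t=Lu$. Let $\Theta\subseteq\{0,1\}^\Sigma$ be the $u$-universal set of Lemma~\ref{lem:nss}.
\begin{itemize}
\item The indices are the triples $(i,v,\sigma)\in[L]\times(A\cup B)\times\Sigma$.
\item Each edge $e=(a,b)$ gives a system with $I_e=[L]\times\{a,b\}\times\Sigma$, with $\Omega_e=[L]\times\Theta$, and with
\[S_{e,(i,a,\sigma)}=\{(i,\theta):\theta_{\pi_e(\sigma)}=1\},\qquad S_{e,(i,b,\sigma)}=\{(i,\theta):\theta_\sigma=0\}.\]
\item Output the class that Theorem~\ref{thm:gadget} builds from these systems.
\end{itemize}
\end{framed}

\textbf{Output Size.} We have $|\cC|\le2^{t+o(u)}\cdot NL\cdot2^{u+o(u)}\le2^{t+3u}$, so $t\ge\frac L{L+3}\log|\cC|$. The reduction takes time $N^{O(L)}$. In particular, $t=\Omega(\log n)$ when $L=1$.

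\textbf{Completeness.} Let $\phi$ satisfy every edge, and let $J$ consist of all the indices $(i,v,\phi(v))$. It has $2L$ indices in each $I_e$. For $e=(a,b)$, the element $(i,\theta)$ is covered by $(i,a,\phi(a))$ if $\theta_{\phi(b)}=1$, and by $(i,b,\phi(b))$ otherwise. Hence $\BO(\cC)\le2L+2$.

\subsection{Soundness}

Suppose that $\val(\cL)\le(\log N)^{-3}$, and fix an ordering of the indices. Let $\Lambda_{i,v}$ be the set of the $u$ labels $\sigma$ for which $(i,v,\sigma)$ comes earliest. Call $e=(a,b)$ \emph{$i$-consistent} if $\pi_e(\Lambda_{i,a})$ meets $\Lambda_{i,b}$.

Picking a random label from each $\Lambda_{i,v}$ satisfies an $i$-consistent edge with probability at least $u^{-2}$. So at most a $u^2\val(\cL)$ fraction of the edges are $i$-consistent. Since $Lu^2\val(\cL)<1$, some edge $e=(a,b)$ is $i$-consistent for no $i$.

Among the first $t=Lu$ indices of $I_e$, some $i\in[L]$ occurs at most $u$ times. The labels that occur with it form sets $X\subseteq\Lambda_{i,a}$ and $Y\subseteq\Lambda_{i,b}$, with $|X|+|Y|\le u$. The sets $\pi_e(X)$ and $Y$ are disjoint, so some $\theta\in\Theta$ is $0$ on $\pi_e(X)$ and $1$ on $Y$. The first $t$ indices do not cover $(i,\theta)$.

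Theorem~\ref{thm:gadget} now gives $\BO(\cC)\ge t$. This proves the first claim of Theorem~\ref{thm:bo}, and the case $L=1$ gives the second.\qed

\section{Hardness of Exact Computation}\label{sec:exact}

Exact computation is hard under weaker assumptions, because we can reduce from general circuits.

\begin{theorem}\label{thm:exact}
Let $\Phi$ be a circuit of size $s$ whose inputs form $k\ge2$ blocks of $\ell\ge1$ bits. One can construct a class $\cC$ with the following properties.
\begin{itemize}
\item (Size) The construction takes time $\poly(s,2^k,2^\ell)$.
\item (Completeness) If $\Phi$ is satisfiable, then $\SD(\cC)\le k+1$.
\item (Soundness) If $\Phi$ is unsatisfiable, then $\SD(\cC)\ge k+2$.
\end{itemize}
\end{theorem}

Item~1 of Theorem~\ref{thm:time} follows by padding the inputs and choosing the parameters. Take $\ell=\lceil\log s\rceil$ for $\WP$-hardness, $k=\ell=O(\log s)$ for $O(\log^2n)$ nondeterministic bits, and $k=\ell=\lceil\sqrt m\rceil$ for the running time. In the last case $n=2^{O(\sqrt m)}$.

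\subsection{Circuits as Derivation Rules}\label{sec:rules}

Assume that $\Phi$ consists of binary NAND gates, that it has at least four wires, and that its output wire $\out$ is a gate. An \emph{atom} is a pair $(w,b)$ of a wire and a bit. A \emph{key} is a pair $(i,v)\in[k]\times\{0,1\}^\ell$, and $i$ is its \emph{color}. A \emph{rule} has a head atom, at most two other atoms as premises, and at most one key. There are three kinds.
\begin{enumerate}
\item[(R1)] For an input wire $w$ of block $i$ and each $v\in\{0,1\}^\ell$: head $(w,v_w)$, no premises, and key $(i,v)$.
\item[(R2)] For a gate $w$ with inputs $w_1,w_2$ and bits $b_1,b_2$: head $(w,\mathrm{NAND}(b_1,b_2))$ and premises $(w_1,b_1)$, $(w_2,b_2)$.
\item[(R3)] For each atom $a\ne(\out,1)$: head $a$ and premise $(\out,1)$.
\end{enumerate}
A set $J$ with one key of each color specifies an input to $\Phi$. Derive atoms using the rules whose key, if any, is in $J$. If $\Phi$ accepts this input, then every atom is derivable. If it rejects, the derivable atoms are exactly the pairs that record the true value of a wire. In that case the set $B$ of underivable atoms contains $(\out,1)$ and has $|B|\ge4$. So, for any rule, some atom of $B$ is neither its head nor one of its premises.

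\subsection{The Reduction}

\begin{framed}
A \emph{lock} is an assignment of bits to one or two keys. Let $P$ be the $(2k+4)$-universal set of Lemma~\ref{lem:nss}, with one coordinate for each key and one for each lock.
\begin{itemize}
\item The concepts are the triples $(a,i,p)$ of an atom, a color and a pad $p\in P$.
\item There is a probe $z_j$ for each key $j$. There is a test $y_{c,\rho,j}$ for each concept $c=(a,i,p)$, each rule $\rho$ with head $a$, and each key $j$ of color $i$. The lock $\lambda$ of this test is the restriction of $p$ to $j$ and the key of $\rho$, if any.
\item A concept $c'=(a',i',p')$ labels $z_j$ with $p'_j$. If $p'$ disagrees with $\lambda$, then $c'$ labels the test with $p'_\lambda$. Otherwise it labels the test with $1$ iff $c'=c$ or $a'$ is a premise of $\rho$.
\end{itemize}
\end{framed}

\textbf{Output Size.} There are $O(s2^\ell)$ atoms and rules, $k2^\ell$ keys, $O(k^24^\ell)$ locks, and $2^{O(k)}\ell$ pads.

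\textbf{Completeness.} Let $J=\{j_1,\dots,j_k\}$ specify an accepted input, where $j_i$ has color $i$. Order the atoms so that each $a$ is the head of a rule $\rho_a$ whose premises precede $a$ and whose key, if any, is in $J$.

The learner first picks the probes of $J$, making at most $k$ mistakes. It then goes through the atoms $a$ in order. For each concept $c=(a,i,p)$ whose pad agrees with these probes, it picks $y_{c,\rho_a,j_i}$ and predicts $0$. The target's pad agrees with the lock of this test. So the label is $1$ only if $c$ is the target or the target's atom precedes $a$. In the latter case the target would already have been reached. Hence the next mistake occurs exactly at the target, and identifies it.

\subsection{Soundness}

The adversary keeps a partial assignment $\tau$ to the coordinates, and $P_\tau$ denotes the set of pads that extend it. We maintain one invariant: the coordinate of a lock $\lambda$ is assigned only if $\tau$ disagrees with $\lambda$. A point is \emph{open} if it is a test whose lock is contained in $\tau$.

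\begin{lemma}\label{lem:closed}
Let $x$ be a point that is not open. Then one of the following holds.
\begin{itemize}
\item All concepts with pads in $P_\tau$ give $x$ the same label.
\item For each bit $b$, there is an extension $\tau'$ of $\tau$ such that all concepts with pads in $P_{\tau'}$ label $x$ with $b$. The extension keeps the invariant and assigns at most two new coordinates, of which at most one is a key.
\end{itemize}
\end{lemma}

\begin{proof}
For a probe $z_j$, assign $j$ if it is not yet assigned. For a test whose lock $\lambda$ disagrees with $\tau$, assign the coordinate $\lambda$ if it is not yet assigned. In the remaining case, some key of $\lambda$ is unassigned, and so is the coordinate $\lambda$, by the invariant. Set that key to disagree with $\lambda$, and set the coordinate $\lambda$ to $b$.
\end{proof}

\begin{lemma}\label{lem:one}
If $\tau$ assigns at most $2k+2$ coordinates, of which at most $k+1$ are keys, then $\SD(\{a\}\times\{i\}\times P_\tau)\ge1$ for all $a$ and $i$.
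\end{lemma}

\begin{proof}
There are at least $2k\ge k+2$ keys, so some key is unassigned. By universality, its probe splits the class.
\end{proof}

\subsubsection{Part I: Every Color Costs a Mistake}

The adversary also keeps a nonempty set $X$ of atoms, initially all of them. A color is \emph{free} if none of its keys is assigned. The adversary keeps its answers consistent with every concept $(a,i,p)$ such that $a\in X$, $i$ is free and $p\in P_\tau$.

On a point that is not open, it applies Lemma~\ref{lem:closed}. It gives the common label in the first case, and extends $\tau$ to force a mistake in the second.

On an open test $y_{c,\rho,j}$, the color of $c$ is not free. So the label of each concept $(a,i,p)$ under consideration says only whether $a$ is a premise of $\rho$. If this is constant on $X$, the adversary gives the constant. Otherwise it forces a mistake, and shrinks $X$ to the atoms that agree with its answer.

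This stage ends when no color is free or when $k+2$ mistakes have been forced. It does end, because every probe is eventually picked. Let $\mu$ be the number of mistakes forced. Coordinates are assigned only at mistakes, so $\tau$ has at most $2\mu$ coordinates and at most $\mu$ keys. It follows that $k\le\mu\le k+2$ and that $P_\tau\ne\emptyset$.

Let $i$ be a color that was free just before the last answer. Every concept of $X\times\{i\}\times P_\tau$ agrees with all the answers. If $\mu=k+2$, we are done. If $\mu=k+1$, Lemma~\ref{lem:one} and Fact~\ref{fact:mono} give one more mistake.

\subsubsection{Part II: A Rejected Input Costs Two More}

Suppose that $\mu=k$. Then each mistake assigned a key of a new color. So $X$ still contains every atom, and the set $J$ of assigned keys has exactly one key of each color. The circuit rejects this input. Let $B$ be the set of underivable atoms, and let $\cH=B\times\{i\}\times P_\tau$. It remains to show that $\SD(\cH)\ge2$.

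Some probe splits $\cH$, as in Lemma~\ref{lem:one}. Let $x$ be any point that splits it. If $x$ is not open, then by Lemma~\ref{lem:closed} each side contains a class to which Lemma~\ref{lem:one} applies.

If $x=y_{c,\rho,j}$ is open, then the key of $\rho$, if any, is in $J$. If no premise of $\rho$ were in $B$, its head would be derivable. Then $c\notin\cH$, and $x$ would be $0$ on all of $\cH$. So some premise $a$ lies in $B$, and $x$ is $1$ on $\{a\}\times\{i\}\times P_\tau$. Also, some $a'\in B$ is neither the head nor a premise, and $x$ is $0$ on $\{a'\}\times\{i\}\times P_\tau$.

In both cases, both sides have $\SD\ge1$. Fact~\ref{fact:split} gives $\SD(\cH)\ge2$, which proves Theorem~\ref{thm:exact}.\qed

\section{Hardness in the Implicit Model}\label{sec:implicit}

We now prove Theorem~\ref{thm:exp}. A circuit of size $N$ describes a matrix with $2^{O(N)}$ entries. The algorithm of Appendix~\ref{app:alg} runs on that matrix in time $2^{O(N^2)}$, so the problem is in $\EXP$.

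For hardness we use Succinct Circuit Value, which is $\EXP$-complete~\cite[Chapter 20]{Pap94}. Its input is a description of size $m$ of a NAND circuit $\Phi$ with constant inputs. The description is itself a circuit, which returns the type and the predecessors of a given wire. The question is whether $\Phi$ outputs $1$.

We use the atoms and rules of Section~\ref{sec:rules} without keys. Rule (R1) now says that each input atom with the correct value has no premises. Atoms and rules have names of $O(m)$ bits that can be recognized in time $\poly(m)$. Every atom is the head of some rule.

\subsection{The Reduction}

\begin{framed}
\begin{itemize}
\item The concepts are the $t$-tuples $c=(c_1,\dots,c_t)$ of atoms.
\item The points are the $t$-tuples $(\rho_1,\dots,\rho_t)$ of rules.
\item If $c_i$ is the head of $\rho_i$ for every $i$, the label is $1$. Otherwise let $i$ be the first position where this fails. The label is $1$ iff $c_i$ is a premise of $\rho_i$.
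\end{itemize}
Invalid concept names denote one fixed concept. Invalid point names have label $0$.
\end{framed}

\textbf{Output Size.} The labels are computed by a circuit of size $N\le t\,m^{g}$, for an absolute constant $g$. Taking $t=m^{\lceil g/\eps\rceil}$ gives $t\ge N^{1-\eps}$.

\textbf{Completeness.} If $\Phi$ outputs $1$, order the atoms so that each $a$ is the head of a rule $\rho_a$ whose premises precede $a$. The learner goes through the concepts $c$ in lexicographic order. It picks $(\rho_{c_1},\dots,\rho_{c_t})$ and predicts $0$. This point has label $1$ under $c$, and otherwise only under concepts that precede $c$. So the first mistake identifies the target, and $\SD(\cC)\le1$.

\subsection{Soundness}

Suppose that $\Phi$ outputs $0$, and let $B$ be the set of underivable atoms. For $w\in B^i$, put $\cH_w=\{w\}\times B^{t-i}$. We prove that $\SD(\cH_w)\ge t-i$ by downward induction on $i$. The case $i=t$ is trivial, so let $i<t$.

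First, some point splits $\cH_w$. Choose a point whose first $i$ heads spell $w$, and whose next rule is the (R3) rule of an atom $a\in B\setminus\{(\out,1)\}$. This point is $1$ on $\cH_{w,(\out,1)}$, and $0$ on $\cH_{w,a'}$ for any third atom $a'\in B$.

Now consider any point that splits $\cH_w$. Its first $i$ heads must spell $w$, since otherwise $w$ determines its label. Let $\rho$ be its next rule. For each $a\in B$ other than the head of $\rho$, the point is constant on $\cH_{w,a}$, and it is $1$ there iff $a$ is a premise of $\rho$.

If no premise were in $B$, then the head would not be in $B$ either, and the point would be $0$ on all of $\cH_w$. So some premise lies in $B$. Some other atom of $B$ is neither the head nor a premise. Each side therefore contains a class $\cH_{w,a}$, and Fact~\ref{fact:split} completes the induction.

Taking $i=0$ gives $\SD(\cC)\ge t$. The last sentence of Theorem~\ref{thm:exp} follows from the time hierarchy theorem.\qed

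\section{Conclusion and Open Questions}

We have determined the polynomial-time approximability of the self-directed and best-order mistake bounds. For both, the trivial logarithmic ratio is optimal up to a constant. The guarantee $\log|\cC|$ of Halving is optimal among efficient learners, including its leading constant.

The reduction behind Theorem~\ref{thm:sd} is randomized, and removing the randomness appears to require an explicit substitute for the graph $\Gamma$. The exact assumption needed for an $o(\log n)$-approximation of $\SD$ to fail is also unknown: it lies between Hypothesis~W and $\FPT\ne\WP$. Finally, our reductions rely on the learner choosing the order, so they do not apply to the VC or Littlestone dimension. We do not know whether those have an $o(\log n)$ inapproximability bound under $\FPT\ne\W[1]$, or whether the worst-order bound of~\cite{BKM97} is $\NP$-hard to approximate.

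\appendix

\section{Quasi-polynomial Algorithm for the Self-Directed Bound}\label{app:alg}

The following is known; the algorithm is essentially that of~\cite{EH89}. Since $\SD(\cC)\le\log|\cC|$, it computes $\SD$ in time $n^{O(\log n)}$.

\begin{theorem}
Whether $\SD(\cC)\le d$ can be decided in time $(2n)^d\,\poly(n)$.
\end{theorem}

\begin{proof}
Start with $\cH=\cC$. Accept if no point splits $\cH$. Otherwise, reject if $d=0$. If $d\ge 1$, search recursively for a splitting point $x$ and a bit $b$ with $\SD(\cH[x\to1-b])\le d-1$. Reject if there is none. If there is one, replace $\cH$ by $\cH[x\to b]$ and repeat.

Each rejection is correct by~\eqref{eq:rec}. Each replacement preserves the answer, by~\eqref{eq:rec} and Fact~\ref{fact:mono}. There are at most $|\cC|$ repetitions, each with at most $2|\cU|$ recursive calls.
\end{proof}

\section{Beating Halving if $\FPT=\WP$}\label{app:converse}

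\begin{theorem}
If $\FPT=\WP$, then some polynomial-time self-directed learner makes at most $o(\log n)\cdot\SD(\cC)$ mistakes on every class $\cC$.
\end{theorem}

\begin{proof}
The assumption gives an efficiently computable function $r=r(n)\ge2$, tending to infinity, with the following property. A fixed polynomial-time objective can be minimized over strings of $O(r\log n)$ bits in polynomial time.

The learner works in phases. Let $V$ be the set of consistent concepts at the start of a phase. Call a point \emph{light} if it splits the currently consistent concepts and its smaller side has at most $|V|/r$ of them. To \emph{trim} is to pick the first light point and predict the label of its larger side, for as long as a light point exists. A mistake during trimming ends the phase, and leaves at most $|V|/r$ concepts.

A \emph{plan} is a binary tree with a point and a prediction at each internal node. To follow a plan, the learner trims, plays the move at the current node, passes to the child given by the label, and repeats. The plan is \emph{valid} if each of its moves splits the trimmed class, and if no point splits the trimmed class at a leaf.

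Both sides of a move in a valid plan have more than $|V|/r$ concepts. So a valid plan has fewer than $r$ leaves, and can be written with $O(r\log n)$ bits. Its validity and its worst-case number of mistakes are computable in polynomial time. By~\eqref{eq:rec} and Fact~\ref{fact:mono}, optimal moves form a valid plan whose moves incur at most $\SD(\cC)$ mistakes. The learner finds a best valid plan and follows it.

Each phase has at most $\SD(\cC)+1$ mistakes, and either determines all labels or shrinks $V$ by a factor $r$. The total is at most $(\SD(\cC)+1)\lceil\log|\cC|/\log r\rceil$, and it is zero if $\SD(\cC)=0$.
\end{proof}

\end{document}
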